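\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A sharp condition for convexity]{A sharp condition for convexity in an
exterior free boundary problem involving the perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study minimizers of
$$
I(v)=\int_D F(|\nabla v|)\,dx+\Per(\{v>0\})
$$
among functions that vanish outside a convex domain $D\subset\R^n$ and equal
$1$ on a convex body $K\subset D$. For $F(s)=s^p$ and $D$ a ball, Mikayelyan
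and Shahgholian proved that the minimizer is unique and has convex level sets.
We find all smooth, uniformly elliptic $F$ for which this holds for every $K$
and $D$. In the plane no condition is needed. For $n\ge3$ it is necessary and
sufficient that $\sqrt{F'(s)/(sF''(s))}$ be convex. For $n\ge 3$ we also give
arbitrarily small perturbations of $s^p$ for which the support itself is not
convex, with $D$ any large ball.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Problem}
Let $n\ge2$. We call $(K,D)$ \emph{convex data} if $D\subset\R^n$ is bounded,
open and convex, and $K\subset D$ is compact and convex with non-empty
interior. We minimize
\begin{equation}\label{I}
I(v)=\int_D F(|\nabla v|)\,dx+\Per(\{v>0\})
\end{equation}
over $\{v\in W^{1,1}_0(D): v=1\text{ on }K\}$. Functions are extended by zero,
and the perimeter is taken in $\R^n$. This one-phase version of the problem in
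\cite{ACKS} was studied by Mazzone \cite{Maz} for convex $F$ with
\begin{equation}\label{growth}
c_1s^{p-1}\le F'(s)\le c_2s^{p-1},\qquad c_1,c_2>0,\quad 1<p<\infty .
\end{equation}
For $F(s)=s^p$ and $D=B_R$, Mikayelyan and Shahgholian \cite[Theorem A]{MS}
proved that the minimizer is unique, that its support and its level sets are
convex, and that the free boundary is analytic. They expected the same for
general $F$ under weak additional conditions. Our aim is to find the exact
condition.

Throughout the paper $F\in C^1([0,\infty))\cap C^\infty((0,\infty))$,
$F(0)=F'(0)=0$, $F'>0$ on $(0,\infty)$, and
\begin{equation}\label{H}
0<g_0\le g(s):=\frac{sF''(s)}{F'(s)}\le g_1<\infty\qquad(s>0).
\end{equation}
We do not assume \eqref{growth}. We shall use the regularity theory of almost
minimal boundaries in the following form.

\begin{lemma}[\cite{T}]\label{tam}
Let $\Omega$ be a bounded open set of finite perimeter such that every ball
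centered on $\partial\Omega$ meets $\R^n\setminus\Omega$ in positive measure.
Suppose that
$$
\Per(\Omega;B(x,r))\le\Per(A;B(x,r))+Cr^n
$$
whenever $r<r_0$ and $A\Delta\Omega\Subset B(x,r)$. Call a point of
$\partial\Omega$ \emph{regular} if near it $\Omega$ is the subgraph of a
$C^{1,1/2}$ function in suitable coordinates. Then the remaining points form a
closed set of Hausdorff dimension at most $n-8$, which is empty for $n\le7$.
Every point at which a ball touches $\partial\Omega$ from either side is
regular.
\end{lemma}

The last assertion holds because a minimal cone lying on one side of a
hyperplane is flat. The condition on $F$ which decides the problem is
\begin{equation}\label{C}\tag{C}
s\mapsto\sqrt{\frac{F'(s)}{sF''(s)}}\quad\text{is convex on }(0,\infty).
\end{equation}
Put $\Psi(s)=sF'(s)-F(s)$. Our main results are the following.

\begin{thmA}
Let $n=2$, or let $n\ge3$ and assume \eqref{C}. Then for all convex data the
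functional \eqref{I} has exactly one minimizer $u$, and the sets $\{u>t\}$,
$0\le t<1$, are convex. The free boundary $\partial\{u>0\}\cap D$ is a
$C^\infty$ hypersurface with mean curvature $\Psi(|\nabla u|)$. It is analytic
if $F$ is analytic on $(0,\infty)$.
\end{thmA}

\begin{thmB}
Let $n\ge3$ and suppose that \eqref{C} fails. Then there are convex data such
that $\{u>\frac12\}$ is non-convex for every minimizer $u$.
\end{thmB}

The theorem of \cite{MS} is the case of Theorem A in which $g$ is constant and
$D$ is a ball. Condition \eqref{C} holds whenever $g$ is concave. It fails if
$g$ is non-constant and $g'(0+)=0$, since a bounded convex function on
$(0,\infty)$ with zero initial slope is constant. For the double power
$F=s^p+s^r$, $1<p<r$, we have
$$
g=p-1+(r-p)\frac{y}{1+y},\qquad y=\frac rp\,s^{r-p},
$$
so \eqref{C} holds if and only if $r\le p+1$. For $F=(1+s^2)^{p/2}-1$ it holds
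only if $p=2$. Within the class \eqref{growth} it holds only for $F=cs^p$
(Corollary \ref{rigid}).

In Theorem B the domain $D$ is not a ball, and the non-convex set is an
intermediate level set. The next theorem shows that the support can also fail
to be convex, in exactly the setting of \cite{MS}.

\begin{thmC}
Let $n\ge3$.

\textup{(i)} Suppose that $q\mapsto1/\Psi(1/q)$ is not convex on $(0,\infty)$.
Then for every small $\mu>0$ there is a truncated cone $K$ such that, for
$D=B_R$ and all large $R$, the set $\{u>0\}$ is non-convex for every minimizer
$u$ of \eqref{I} with integrand $\mu F$.

\textup{(ii)} Let $1<p<\infty$ and let $k$ be large. Then
$$
F_k(s)=s^p\big(1+k^{-5/2}\sin(k\log s)\big)
$$
satisfies \eqref{growth} and \eqref{H}, and the conclusion of \textup{(i)}
holds for $F_k$ with $\mu=1$.
\end{thmC}

As $k\to\infty$, the ratios of $F_k$, $F_k'$, $F_k''$ to the corresponding
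derivatives of $s^p$ tend to $1$ uniformly. Two questions in dimensions
$n\ge3$ are not settled here. One is uniqueness without \eqref{C}. The other
is the exact condition for convexity of the support alone, for which Theorems A
and C give a sufficient and a necessary condition.

Condition \eqref{C} is due to Korevaar \cite{Ko}, who used it as a sufficient
condition for convexity of level sets in a \emph{fixed} convex ring; see also
\cite{L,CS,BLS}. As far as we know, its necessity is new. So is the fact that
it forces the convexity needed on the free boundary (Lemma \ref{conv}), so that
no second condition appears. The comparison of a convex hull with a dilated
minimizer comes from \cite{MS}, and the weighted second variations are those of
the envelope method \cite{ALL,CS}. The inclusion in Lemma \ref{key} has a
precedent for the Bernoulli problem in \cite{BS}. In Section \ref{secen} we
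follow the treatment of perimeter supersolutions in \cite{DV}. Slowly varying
domains were used to produce non-convex level sets for other equations by Wang
\cite{W} and Zhang \cite{Z1}; see the survey \cite{Z2}.

\subsection{Notations}
\begin{tabbing}
$B(x,r)$, $B_r$\hspace{12mm}\= open balls, $B_r=B(0,r)$,\\
$\cov(U)$ \> the convex hull of $U$,\\
$\Omega_u$ \> $\{u>0\}$,\\
$X_t(u)$ \> $\{u\ge t\}$ for $0<t\le1$, and $\overline{\Omega}_u$ for $t=0$,\\
$\kappa$ \> the sum of the principal curvatures, positive for balls,\\
$\cA(\xi)$ \> $F'(|\xi|)\,\xi/|\xi|$,\\
$\gamma(q)$, $\omega(q)$ \> $q\,g(1/q)^{-1/2}$ and $1/\Psi(1/q)$, for $q>0$.
\end{tabbing}
Since $\Psi'=gF'$, condition \eqref{H} gives $g_0F\le\Psi\le g_1F$. It also
gives $F'(\lambda s)\ge\lambda^{g_0}F'(s)$ for $\lambda\ge1$. Hence $F(s)$ and
$\Psi(s)$ are at least $cs^{1+g_0}$ for $s\ge1$, and $\omega$ is an increasing
bijection of $(0,\infty)$.

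\subsection{Organization of the paper}
Sections \ref{sechopf} and \ref{secen} contain the tools and the basic
properties of minimizers. The free boundary condition is obtained in Section
\ref{secfb}, and the consequences of \eqref{C} in Section \ref{secconv}.
Theorem A is proved in Section \ref{secmain}, and Theorems B and C in Section
\ref{secneg}. The computation for $F_k$ is in the Appendix.

\section{The Hopf lemma and radial solutions}\label{sechopf}

By a \emph{solution} we mean a bounded weak solution, of finite energy, of
$\dv\cA(\nabla u)=0$. Under \eqref{H}, solutions are locally $C^{1,\alpha}$,
and they are $C^{1,\alpha}$ up to any $C^{1,1/2}$ portion of the boundary on
which they vanish \cite{Li,An}. Where $\nabla u\ne0$ they are smooth and satisfy
\begin{equation}\label{nondiv}
\Delta u+\big(g(|\nabla u|)-1\big)u_{\nu\nu}=0,\qquad \nu=-\nabla u/|\nabla u|.
\end{equation}
If $u$ is a solution, so is $c\pm u$. The following lemma is of classical type
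(compare \cite{MS2}); we include the barrier.

\begin{lemma}\label{hopf}
Let $u\in C(\overline V)$ be a solution in
$V=\{x\in B_r:x_n>M|x'|^{3/2}\}$, $M>0$, with $u>u(0)$ in $V$. Then
$u(he_n)-u(0)\ge ch$ for some $c>0$ and all small $h>0$.
\end{lemma}

\begin{proof}
Let $w=x_n+Nx_n^{3/2}-2M|x|^{3/2}$. If $(a_{ij})$ is symmetric with eigenvalues
between $\min(1,g_0)$ and $\max(1,g_1)$, then
$$
a_{ij}w_{ij}\ge cNx_n^{-1/2}-CM|x|^{-1/2}>0\quad\text{in }V
$$
for $N$ large. After decreasing $r$ we have $\nabla w\ne0$ in $V$, and $w<0$ on
$\{x_n=M|x'|^{3/2},\ 0<|x|\le r\}$. Thus $\eps w\le u-u(0)$ on $\partial V$ for
small $\eps>0$. At an interior maximum of $\eps w-u$ we would have
$\nabla u\neq0$, and \eqref{nondiv} would contradict the inequality above. So
$\eps w\le u-u(0)$ in $V$.
\end{proof}

The strong maximum principle follows in the usual way.

We shall describe level sets as graphs. Suppose $u(x)=t$ and
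$\nabla u(x)=-e_n/q$ with $q>0$. Define $f(\xi,\tau)$ for $(\xi,\tau)$ near
$(0,t)\in\R^{n-1}\times\R$ by $u(x'+\xi,f(\xi,\tau))=\tau$. At $(0,t)$,
differentiation gives $f_\tau=-q$, $\nabla_\xi f=0$, $u_{nn}=f_{\tau\tau}/q^3$
and $u_{ii}=f_{ii}/q$ for $i<n$. Hence \eqref{nondiv} reads
\begin{equation}\label{hodo}
f_{\tau\tau}=\gamma(q)^2\kappa,\qquad \kappa=-\Delta_\xi f,\qquad
\text{at }(0,t).
\end{equation}

For $m\ge2$ and $0<a<b$, let $U_{a,b}$ be the radial function on $\R^m$ which
equals $1$ in $B_a$, equals $0$ outside $B_b$, and is a solution in between.
Its slope $s(r)$ is determined by
\begin{equation}\label{radial}
r^{m-1}F'(s(r))=c(a,b),\qquad\int_a^bs(r)\,dr=1 .
\end{equation}
The function $c(a,b)$ is smooth, with $\partial_ac>0>\partial_bc$. The first
equation and \eqref{H} show that $s$ decreases and that
\begin{equation}\label{slope}
1\le s(a)/s(b)\le(b/a)^{(m-1)/g_0}.
\end{equation}
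The same bound holds for radial solutions with other boundary values.

\section{Energy estimates for minimizers}\label{secen}

Fix convex data. A \emph{pair} $(v,E)$ consists of a set $E\subset D$ of finite
perimeter and a function $v\in W^{1,1}(\R^n)$ with $v=1$ on $K$ and $v=0$ a.e.\
outside $E$. Its energy is $\int F(|\nabla v|)\,dx+\Per(E)$. Minimizing pairs
exist by the direct method.

\begin{lemma}\label{basic}
Let $(u,E)$ be a minimizing pair. Then $u$ is continuous, $0\le u\le1$,
$\{u=1\}=K$, and $u$ is a solution in $\Omega_u\setminus K$. The set $\Omega_u$
is connected, satisfies the hypotheses of Lemma \ref{tam}, and coincides with
$E$ up to a null set.

In particular, \eqref{I} has a minimizer, and $u$ minimizes \eqref{I} if and
only if $(u,\Omega_u)$ is a minimizing pair.
\end{lemma}

\begin{proof}
Truncation gives $0\le u\le1$. Since $\xi\mapsto F(|\xi|)$ is strictly convex,
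$u$ is the only minimizer for the given $E$.

\textbf{Step 1: an open representative.}
Intersection with a convex set does not increase the perimeter. So for every
bounded set $A$ of finite perimeter,
$$\Per(E)\le\Per((E\cup A)\cap D)\le\Per(E\cup A).$$
By submodularity of the perimeter,
\begin{equation}\label{out}
\Per(A\cap E)\le\Per(A)\quad\text{for all such }A.
\end{equation}
Let $V(r)=|B(x,r)\setminus E|$. The inequality
$\Per(E)\le\Per(E\cup B(x,r))$ and the isoperimetric inequality give
$V^{(n-1)/n}\le CV'$ a.e. Thus either $V(r)=0$ for some $r>0$, or
$V(r)\ge cr^n$ for all $r>0$. Let $\Omega\subset D$ be the open set of points
$x$ of the first kind. By Lebesgue's density theorem $\Omega=E$ a.e., and $u$
is a solution in $\Omega\setminus K$.

\textbf{Step 2: $K\subset\Omega$, and $u$ is continuous on $\Omega$.}
We may assume $B_\rho\subset K\subset B_{R_0}$. For $x\in K$ and small $\eps$
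put
$$
y=(1-\eps)x,\qquad a=\eps\rho,\qquad b=2\eps R_0 .
$$
Then $B(y,a)\subset K$ and $x\in B:=B(y,b)\subset D$. Let
$U=U_{a,b}(\cdot-y)$. By \eqref{slope}, $|\nabla U|\ge c/\eps$ in the annulus.
Therefore $\Psi(|\nabla U|)>(n-1)/a$ there, if $\eps$ is small.

Compare $(u,\Omega)$ with $(\max(u,U),\Omega\cup B)$. On $\{U>u\}$ we have
$$
F(|\nabla u|)-F(|\nabla U|)-\cA(\nabla U)\cdot\nabla(u-U)\ge0 .
$$
On $S=B\setminus\Omega$ the left side equals $\Psi(|\nabla U|)$ a.e. Moreover
$\int\cA(\nabla U)\cdot\nabla(U-u)^+=0$. So the integral term of the energy
drops by at least $\int_S\Psi(|\nabla U|)$. The divergence theorem, applied to
the field $(z-y)/|z-y|$ on $B$ and on $\Omega\cap B$, gives
$$
\Per(\Omega\cup B)-\Per(\Omega)\le\Per(B)-\Per(\Omega\cap B)
\le\int_S\frac{n-1}{|z-y|}\,dz\le\frac{n-1}{a}|S| .
$$
Hence $|S|=0$, that is, $B\subset\Omega$.

Let $h(\eps)$ be the essential supremum of $1-u$ on $B(x,3\eps R_0)$. By
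comparison, $u$ lies above the radial solution in $B\setminus B(y,a)$ with
boundary values $1$ and $1-h(\eps)$. Since
$B(x,\eps R_0/2)\subset B(y,3b/4)$, estimate \eqref{slope} gives
$h(\eps/6)\le(1-c)h(\eps)$, with $c>0$ independent of $\eps$. So $u$ is
continuous at $x$.

\textbf{Step 3: linear growth.}
Let $d=\dist(\cdot,\R^n\setminus\Omega)$ and $\Lambda=1/\min_Kd$. We claim that
$u\le\Lambda d$.

Property \eqref{out} is preserved by translations, by finite intersections and,
by lower semicontinuity, by countable intersections. It therefore holds for
$$
S_r=\bigcap_{y\in\mathbb Q^n\cap B_r}(\Omega+y)\supset\{d\ge r\}.
$$
By continuity of translations in $L^1$, $|(S_r-y)\setminus\Omega|=0$ for all
$y\in B_r$. By Fubini's theorem and the definition of $\Omega$, it follows that
$S_r=\{d\ge r\}$ a.e.

Put $v=\min(u,\Lambda d)$ and $W=\{u>\Lambda d\}$. The coarea formula and
\eqref{out} for the sets $S_r$ give $\int|\nabla v|\le\int|\nabla u|$, that is,
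$\int_W(|\nabla u|-\Lambda)\ge0$. By convexity,
$$
\int_WF(|\nabla u|)\ge F(\Lambda)|W|=\int_WF(|\nabla v|).
$$
As $(v,\Omega)$ is a pair, $v=u$. In particular $u$ is continuous on $\R^n$.

\textbf{Step 4: almost minimality.}
Let $r$ be small and $A\Delta\Omega\Subset B(x,r)$. We may assume that $B(x,r)$
meets $\partial\Omega$. Then $B(x,2r)\cap K=\emptyset$, and $u\le3\Lambda r$ in
$B(x,2r)$. In this ball replace $u$ by $\min(u,3\Lambda(|\cdot-x|-r)^+)$. The
new function forms a pair with $A\cap D$, so
$$
\Per(\Omega)\le\Per(A)+F(3\Lambda)|B_{2r}| .
$$
Thus Lemma \ref{tam} applies to $\Omega$.

\textbf{Step 5: $\Omega=\Omega_u$.}
Let $\Omega'$ be the component of $\Omega$ containing $K$, and let
$\Omega''=\Omega\setminus\Omega'$. A regular point of $\partial\Omega$ lies on
the boundary of only one of these sets, and the other points form an
$\mathcal H^{n-1}$-null set. Hence
$\Per(\Omega')+\Per(\Omega'')\le\Per(\Omega)$. Comparison with
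$(u\chi_{\Omega'},\Omega')$ shows that $\Omega''=\emptyset$. The strong maximum
principle now gives $u>0$ in $\Omega$. It also gives $u<1$ in
$\Omega\setminus K$, since each component of this bounded set has a boundary
point outside the convex set $K$.
\end{proof}

\section{The free boundary condition}\label{secfb}

We write $\langle f\rangle_r$ for the mean value of $f$ over the sphere
$\{|\xi|=r\}\subset\R^{n-1}$.

\begin{lemma}\label{fbc}
Let $u$ be a minimizer and $x$ a regular point of $\partial\Omega_u$, with outer
normal $e_n$. Let $\Omega_u$ be given near $x$ by
$\{(x'+\xi,y):y<f(\xi)\}$. Then $u$ is $C^{1,\alpha}$ up to the boundary near
$x$, $\nabla u(x)=-e_n/q$ with $0<q<\infty$, and
\begin{equation}\label{mean}
\langle f\rangle_r\ge f(0)-\frac{r^2}{2(n-1)\,\omega(q)}+o(r^2).
\end{equation}
If $x\in D$, then equality holds in \eqref{mean}, and near $x$ the boundary is
smooth and satisfies $\kappa=\Psi(|\nabla u|)$. In this case it is analytic
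near $x$ if $F$ is analytic.
\end{lemma}

\begin{proof}
The assertions on $u$ follow from boundary regularity and Lemma \ref{hopf}.
Thus, near $x$, the tensor
$T=F(|\nabla u|)\,\mathrm{Id}-\nabla u\otimes\cA(\nabla u)$ is smooth and
divergence free in $\Omega_u$. It is continuous up to the boundary, where
$T\nu=-\Psi(|\nabla u|)\nu$.

Deform $(u,\Omega_u)$ by the map $z\mapsto z-\eps\zeta(z)e_n$. Here $\zeta\ge0$
is smooth, supported near $x$, and independent of $z_n$ near the graph. For
$\eps>0$ the deformed set lies in $\Omega_u\subset D$. The first variation of
the integral term is $-\int_{\Omega_u}T:\nabla(\zeta e_n)$. Integrating by parts
and adding the variation of the perimeter, we obtain
$$
\int\Big(\Psi(|\nabla u|)\,\zeta-\frac{\nabla f\cdot\nabla\zeta}{W}\Big)d\xi\ge0,
\qquad W=\sqrt{1+|\nabla f|^2}.
$$
That is, $-\dv(\nabla f/W)\le\Psi(|\nabla u|)$ weakly. If $x\in D$, both signs
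of $\eps$ are allowed and equality holds.

Since $\nabla f(0)=0$ and $f\in C^{1,1/2}$, we have
$\nabla f/W=\nabla f+O(|\xi|^{3/2})$. Integration over $\{|\xi|<r\}$ gives
$$
\frac{d}{dr}\langle f\rangle_r\ge-\frac{r}{n-1}\Psi(1/q)+o(r),
$$
with equality if $x\in D$. This proves \eqref{mean}.

Let $x\in D$. The mean curvature is H\"older continuous, so
$f\in C^{2,\alpha}$. Schauder estimates, applied alternately to $u$ and $f$,
give $C^\infty$ regularity. The function $f(\xi,\tau)$ of Section \ref{sechopf}
then solves a quasilinear elliptic equation in $\{\tau>0\}$, with the boundary
condition
$$
-\dv_\xi(\nabla_\xi f/W)=\Psi(W/|f_\tau|)\quad\text{on }\{\tau=0\}.
$$
The principal part of the linearized boundary operator is elliptic in $\xi$.
So the complementing condition holds, just as for the Dirichlet problem. Smooth
solutions of analytic elliptic problems with analytic complementing conditions
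on a flat boundary are analytic up to that boundary
\cite[Chapter 6]{Mo}, \cite{KNS}. This gives the last assertion.
\end{proof}

\section{A convexity result}\label{secconv}

The equation involves $\gamma$, by \eqref{hodo}, and the free boundary
condition involves $\omega$. To relate them, put
$$
G=\gamma^2,\qquad \sigma(q)=F'(1/q),\qquad P=\sigma\omega,\qquad Y=2P-q-G'.
$$
Since $\Psi(s)<sF'(s)$, we have $P>q$. Differentiation gives
$\sigma'=-q\sigma/G$ and $(1/\omega)'=-\sigma/G$. Therefore
\begin{equation}\label{ode}
\omega'=\frac{P\omega}{G},\qquad P'=\frac{P(P-q)}{G}>0,\qquad
\frac{\omega''}{\omega'}=\frac YG .
\end{equation}
These formulas do not use \eqref{C}. Note also that
$\gamma''(q)=q^{-3}(g^{-1/2})''(1/q)$. So \eqref{C} is equivalent to the
convexity of $\gamma$.

\begin{lemma}\label{conv}
If \eqref{C} holds, then $\omega$ is convex. Moreover, let $\lambda\ge1$, let
$\mu_j>0$ with $\sum\mu_j=1$, and let $q_0,q_j>0$ satisfy
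$\sum\mu_jq_j>\lambda q_0$. Then
\begin{equation}\label{jensen}
\sum\mu_j\gamma(q_j)>\lambda\gamma(q_0),\qquad
\sum\mu_j\omega(q_j)>\lambda\omega(q_0).
\end{equation}
\end{lemma}

\begin{proof}
The convexity of $\gamma$ means that $2GG''\ge(G')^2$. By \eqref{ode},
\begin{align*}
2GY'&=(2P-q)^2-q^2-2G-2GG''\\
&<(2P-q)^2-(G')^2=Y\,(2P-q+G').
\end{align*}
Where $Y<0$ we have $G'>2P-q>0$, and hence $Y'<0$. So if $Y(q_*)<0$ for some
$q_*$, then $Y<0$ on $[q_*,\infty)$. Then $\omega$ is concave there, and
$\omega(q)/q$ is bounded as $q\to\infty$. This is impossible, because
$\omega(q)/q>1/F'(1/q)\to\infty$. Thus $Y\ge0$, and $\omega$ is convex.

Both $\gamma$ and $\omega$ are positive, convex, and tend to $0$ at $0$. Such a
function $\vartheta$ is strictly increasing and satisfies
$\vartheta(\lambda q)\ge\lambda\vartheta(q)$. Now \eqref{jensen} follows from
Jensen's inequality.
\end{proof}

\section{Convexity of the free boundary}\label{secmain}

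Under \eqref{C}, convexity and uniqueness both follow from one inclusion.

\begin{lemma}\label{key}
Assume \eqref{C}. Let $u_0,u_1,u_2$ be minimizers for convex data $(K_i,D_i)$,
and let $\theta\in[0,1]$. Suppose that
$$
(1-\theta)K_1+\theta K_2\subset K_0,\qquad
(1-\theta)D_1+\theta D_2\subset D_0 .
$$
Then for all $t\in[0,1]$,
$$
M_t:=(1-\theta)\cov X_t(u_1)+\theta\cov X_t(u_2)\subset X_t(u_0).
$$
\end{lemma}

\begin{proof}
We may assume $B_\rho\subset K_0$. Put $O_t=\{u_0>t\}$ for $t<1$, and
$O_1=\operatorname{int}K_0$. It suffices to show that $M_t\subset\lambda O_t$
for all $\lambda>1$ and all $t$. Suppose that this fails for some
$\lambda_*>1$.

\textbf{Step 1: a contact point.}
The set $\{(x,t):x\in M_t\}$ is compact, and $\{(z,t):z\notin O_t\}$ is closed.
So
$$
\Theta(\lambda)=\min\{e^{-t}|x-\lambda z|:\ 0\le t\le1,\ x\in M_t,\ z\notin O_t\}
$$
is attained and is continuous in $\lambda$. It vanishes at $\lambda_*$ and
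tends to infinity with $\lambda$. Fix $\delta>0$ with
$e\delta<(\lambda_*-1)\rho$, and choose $\lambda>\lambda_*$ with
$\Theta(\lambda)=\delta$. Then
\begin{equation}\label{incl}
M_\tau+B_{\delta e^\tau}\subset\lambda O_\tau\qquad(0\le\tau\le1),
\end{equation}
and after a rotation $\lambda z=x+\delta e^te_n$ for some $t$, $x\in M_t$ and
$z\notin O_t$.

By convexity and the choice of $\delta$, the closed $e\delta$-neighborhoods of
$K_0$ and $\overline D_0$ lie in $\lambda O_1$ and $\lambda D_0$, respectively.
Hence $t<1$ and $z\in D_0$. By \eqref{incl}, a ball contained in $O_t$ touches
$\partial O_t$ at $z$, with outer normal $e_n$. In particular $u_0(z)=t$.

Write $x=\sum_{j=1}^N\mu_jx^j$, where $\mu_j>0$, $\sum\mu_j=1$,
$x^j\in X_t(v_j)$ and $v_j\in\{u_1,u_2\}$. Here the weights taken from the
second summand of $M_t$ add up to $\theta$. The point $x$ is the nearest point
to $\lambda z$ in the convex set $M_t$, so it maximizes the $n$-th coordinate
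on $M_t$. Therefore each $x^j$ maximizes the $n$-th coordinate on $X_t(v_j)$,
and $v_j(x^j)=t$.

If $t>0$ we apply Lemma \ref{hopf} to $u_0$ and to $t-v_j$. If $t=0$ we apply
Lemmas \ref{tam} and \ref{fbc}. In both cases
$$
\nabla u_0(z)=-e_n/q_0,\qquad\nabla v_j(x^j)=-e_n/q_j,\qquad 0<q_0,q_j<\infty .
$$
Let $f_0$ and $f_j$ describe the level sets of $u_0$ near $z$ and of $v_j$ near
$x^j$, as in Section \ref{sechopf}. They are $C^1$ up to $\tau=0$ if $t=0$, and
smooth if $t>0$. By \eqref{incl},
\begin{equation}\label{touch}
\sum\mu_jf_j(\xi_j,\tau)+\delta e^\tau\le
\lambda f_0\Big(\lambda^{-1}\sum\mu_j\xi_j,\ \tau\Big)
\end{equation}
for small $\xi_j$ and for $\tau\ge0$ near $t$. Equality holds when all
$\xi_j=0$ and $\tau=t$. The right derivative in $\tau$ gives
$\sum\mu_jq_j\ge\lambda q_0+\delta e^t$. Thus \eqref{jensen} holds. Write
$$
\bar\gamma=\sum\mu_j\gamma(q_j),\qquad\bar\omega=\sum\mu_j\omega(q_j).
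$$

\textbf{Step 2: the case $t>0$.}
Let $\kappa_j=-\Delta_\xi f_j(0,t)$ for $j=0,\dots,N$. For $j\ge1$ the function
$f_j(\cdot,t)$ has a maximum at $0$, so $\kappa_j\ge0$. The second derivative
of \eqref{touch} in $\tau$, together with \eqref{hodo}, gives
$$
0\le\sum\mu_j\gamma(q_j)^2\kappa_j<\lambda\gamma(q_0)^2\kappa_0 .
$$
In particular $\kappa_0>0$. Next put $\tau=t$ and $\xi_j=\gamma(q_j)\xi$ in
\eqref{touch}, and take the Laplacian at $\xi=0$:
$$
\lambda^{-1}\bar\gamma^{2}\kappa_0\le\sum\mu_j\gamma(q_j)^2\kappa_j .
$$
Hence $\bar\gamma<\lambda\gamma(q_0)$, contrary to \eqref{jensen}.

\textbf{Step 3: the case $t=0$.}
Put $\tau=0$ and $\xi_j=\omega(q_j)\xi$ in \eqref{touch}, and average over
$|\xi|=r$. Inequality \eqref{mean} holds for each $f_j(\cdot,0)$, and it is an
equality for $f_0(\cdot,0)$ because $z\in D_0$. Comparing the terms of order
$r^2$, we find
$$
\frac{\bar\omega^{2}}{\lambda\,\omega(q_0)}\le
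\sum\mu_j\frac{\omega(q_j)^2}{\omega(q_j)}=\bar\omega .
$$
Hence $\bar\omega\le\lambda\omega(q_0)$, again contrary to \eqref{jensen}.
\end{proof}

In the plane we argue differently.

\begin{lemma}\label{plane}
Let $n=2$. Then the minimizer $u$ is unique, and all the sets $X_t(u)$ are
convex.
\end{lemma}

\begin{proof}
\textbf{Step 1: the support.}
The set $\Omega_u$ is connected and has $C^1$ boundary, so
$\Per(\cov\Omega_u)\le\Per(\Omega_u)$. Thus $(u,\cov\Omega_u)$ is a minimizing
pair. By Step 5 of Lemma \ref{basic}, $\Omega_u=\cov\Omega_u$.

\textbf{Step 2: the other level sets.}
Suppose that some $X_t=X_t(u)$ is not convex. Put $\phi(t)=t-\eps t(1-t)$. For
small $\eps\in(0,1)$,
$$
c=\max\{\phi(t)-u(z):\ 0\le t\le1,\ z\in\cov X_t\}>0 .
$$
At a maximum point, $0<t<1$ and $z\in\Omega_u\setminus X_t$. Since $z$
minimizes $u$ on $\cov X_t$, the strong maximum principle shows that
$z\in\partial\cov X_t$. So $z=\mu_1x^1+\mu_2x^2$ lies strictly between two
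points $x^1,x^2\in X_t$ on a supporting line. Let $e_2$ be the outer normal of
this line. Minimality along the segment gives $\partial_1u(z)=0$ and
$\partial_{11}u(z)\ge0$.

As in Lemma \ref{key}, $\nabla u(x^j)=-e_2/q_j$ and $\kappa_j\ge0$. Let
$\ell(\tau)=\sum\mu_jf_j(0,\tau)$. Then $\ell'(t)<0$, and $\ell''(t)\ge0$ by
\eqref{hodo}. Moreover $u(z_1,\ell(\tau))\ge\phi(\tau)-c$ near $t$, with
equality at $t$. The first derivative gives
$\partial_2u(z)\,\ell'(t)=\phi'(t)>0$, so $\partial_2u(z)<0$. Then
$\partial_{22}u(z)\le0$ by \eqref{nondiv}. The second derivative gives the
contradiction
$$
0\ge\partial_{22}u(z)\,\ell'(t)^2+\partial_2u(z)\,\ell''(t)\ge2\eps .
$$

\textbf{Step 3: uniqueness.}
By submodularity, the minimum and the maximum of two minimizers are minimizers.
So it suffices to consider minimizers $u_1\le u_2$, with convex supports
$\Omega_1\subset\Omega_2$. The curve $\Gamma=\partial\Omega_1\cap\Omega_2$ lies
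in $D$. Hence it is smooth, and $\kappa=\Psi(s)>0$ on it, where
$s=|\nabla u_1|$. The set $\Omega_2\setminus\overline\Omega_1$ is parametrized
by $x+r\nu(x)$, with $x\in\Gamma$ and $0<r<\ell(x)$. The area element is
$(1+r\kappa)\,dr\,d\mathcal H^1$.

The convexity of $F$ and the equation for $u_1$ give
$$
\int_{\Omega_1}\big(F(|\nabla u_2|)-F(|\nabla u_1|)\big)
\ge-\int_\Gamma F'(s)\,u_2 .
$$
Since $F'(s)y\le F(y)+\Psi(s)$ for $y\ge0$, on $\Gamma$ we have
$$
F'(s)\,u_2\le\int_0^\ell F'(s)|\nabla u_2|\,dr
\le\int_0^\ell F(|\nabla u_2|)\,dr+\kappa\ell .
$$
The curve $x+\ell(x)\nu(x)$ has speed at least $1+\kappa\ell$, so
$\Per(\Omega_2)-\Per(\Omega_1)\ge\int_\Gamma\kappa\ell$. Altogether,
$$
0=I(u_2)-I(u_1)\ge\int_\Gamma\int_0^\ell r\kappa\,F(|\nabla u_2|)\,dr\,d\mathcal H^1 .
$$
Thus $\nabla u_2=0$, and hence $u_2=0$, in
$\Omega_2\setminus\overline\Omega_1$. So $\Omega_1=\Omega_2$, and $u_1=u_2$ by
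strict convexity.
\end{proof}

\begin{proof}[Proof of Theorem A]
A minimizer exists by Lemma \ref{basic}. Assume \eqref{C}, and let $u$ and
$\tilde u$ be minimizers for the same data. Lemma \ref{key}, with $u_1=u_2=u$
and $u_0=\tilde u$, gives $\cov X_t(u)\subset X_t(\tilde u)$. By symmetry
$u=\tilde u$, and every $X_t(u)$ is convex. For $n=2$ the same conclusion is
Lemma \ref{plane}.

It follows that $\{u>t\}=\bigcup_{\tau>t}X_\tau(u)$ is convex. In particular,
every point of $\partial\Omega_u$ is regular by Lemma \ref{tam}. The remaining
assertions are contained in Lemma \ref{fbc}.
\end{proof}

\begin{cor}
In Theorem A let $D=B_R$. For large $R$ the minimizer does not depend on $R$,
and $\Omega_u\Subset B_R$.
\end{cor}

\begin{proof}
The minimal energy does not increase with $R$, so $\Per(\Omega_u)$ is bounded.
Convex sets which contain $K$ and have bounded perimeter lie in a fixed ball.
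Now apply uniqueness in that ball.
\end{proof}

\section{Non-convex minimizers}\label{secneg}

In this section $m=n-1\ge2$, and points of $\R^n$ are written
$(y,z)\in\R^m\times\R$. Let $I_m$ be the functional \eqref{I} in $\R^m$, and put
$J(a,b)=I_m(U_{a,b})$. For $0\le t<1$, let $\varrho(t;a,b)$ be the radius of the
ball $\{U_{a,b}>t\}$.

\begin{lemma}\label{beta}
For each $a>0$ there is exactly one $b=\beta(a)>a$ such that
$\Psi(s(b))=(m-1)/b$. The function $\beta$ is smooth and strictly increasing.
Both $\partial_bJ$ and $(m-1)/b-\Psi(s(b))$ have the sign of $b-\beta(a)$.
\end{lemma}

\begin{proof}
By \eqref{radial}, $\int_a^b\partial_bs\,dr=-s(b)$. Hence
$$
\partial_bJ=|\partial B_b|\Big(\frac{m-1}b-\Psi(s(b))\Big).
$$
This has the sign of $c_*(b)-c(a,b)$, where
$$
c_*(b)=b^{m-1}F'(1/q)=(m-1)b^{m-2}P(q),\qquad q=\omega^{-1}\Big(\frac b{m-1}\Big).
$$
By \eqref{ode}, $c_*'>0$. Since $P>q$, we have $c_*(b)\to\infty$ as
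$b\to\infty$. On the other hand $\partial_ac>0>\partial_bc$, and
$c(a,b)\to\infty$ as $b\downarrow a$. The implicit function theorem completes
the proof.
\end{proof}

Let $a(\zeta)$ be affine and positive near $[-1,1]$, and let $b(\zeta)$ be
smooth with $b>a$ there. For large $L$ put
\begin{align*}
K_L&=\{|z|\le L,\ |y|\le a(z/L)\},\\
E_L&=\{|z|<L+1,\ |y|<b(z/L)\}.
\end{align*}
We consider two situations:
\begin{itemize}
\item[(a)] $b$ is affine, $b\le\beta(a)$ on $[-1,1]$, and $D_L=E_L$;
\item[(b)] $b=\beta(a)$, and $D_L$ is any bounded open convex set containing
$E_L$.
\end{itemize}

\begin{lemma}\label{slices}
Assume \textup{(a)} or \textup{(b)}, and fix $t\in[0,1)$. Suppose that, for a
sequence $L\to\infty$, there are minimizers $u_L$ for $(K_L,D_L)$ with
$\{u_L>t\}$ convex. Then $\zeta\mapsto\varrho(t;a(\zeta),b(\zeta))$ is concave
on $[-1,1]$.
\end{lemma}

\begin{proof}
The function
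$$
v(y,z)=\min\big(1,(L+1-|z|)^+\big)\,U_{a(z/L),b(z/L)}(y)
$$
is admissible. It is Lipschitz uniformly in $L$, and $|\partial_zv|\le C/L$ for
$|z|<L$. Hence
$$
I(u_L)\le I(v)=L\int_{-1}^1J(a,b)\,d\zeta+O(1).
$$

Let $w_{L,\zeta}$ be the symmetric decreasing rearrangement of
$u_L(\cdot,L\zeta)$, and let $b_{L,\zeta}$ be the radius of its support. The
perimeter of a set is at least the integral of the perimeters of its slices. By
the P\'olya--Szeg\H o and isoperimetric inequalities,
$$
I(u_L)\ge L\int_{-1}^1I_m(w_{L,\zeta})\,d\zeta .
$$
In case (a) we have $b_{L,\zeta}\le b\le\beta(a)$. So in both cases Lemma
\ref{beta} gives
$$
I_m(w_{L,\zeta})\ge J(a,b_{L,\zeta})\ge J(a,b).
$$
It follows that, along a subsequence, $I_m(w_{L,\zeta})\to J(a,b)$ for a.e.\
$\zeta$.

Fix such a $\zeta$. By the strict monotonicity in Lemma \ref{beta},
$b_{L,\zeta}\to b$. The functions $w_{L,\zeta}$ are bounded in $W^{1,1+g_0}$.
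Any weak limit $w$ equals $1$ in $B_a$, vanishes outside $B_b$, and satisfies
$\int F(|\nabla w|)\le\int F(|\nabla U_{a,b}|)$. So $w=U_{a,b}$ by strict
convexity, and $w_{L,\zeta}\to U_{a,b}$ in $L^1$. Consequently
$$
|\{y:u_L(y,L\zeta)>t\}|^{1/m}\to|B_1|^{1/m}\varrho(t;a,b).
$$
For $t=0$ this is the convergence of $b_{L,\zeta}$. For $t>0$ it holds because
$\{U_{a,b}=t\}$ is a null set.

By the Brunn--Minkowski inequality, the left side is concave in $\zeta$. The
right side is continuous in $\zeta$, and so it is concave as well.
\end{proof}

\begin{proof}[Proof of Theorem B]
As $\gamma$ is not convex, there are $q_-,q_+>0$ such that
$$
\gamma\Big(\frac{q_-+q_+}2\Big)>\bar\gamma:=\frac{\gamma(q_-)+\gamma(q_+)}2 .
$$
Let $q(\zeta)$ and $x(\zeta)$ be the affine functions with $q(\pm1)=q_\pm$ and
$x(\pm1)=\gamma(q_\pm)$. The function $\gamma(q)^2/x$ equals $\gamma(q_\pm)$ at
$\zeta=\pm1$ and exceeds $\bar\gamma$ at $\zeta=0$. So it is not convex.

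Put $b=Nx$ and $a=Nx-q$, and let $N\to\infty$. By \eqref{radial} and
\eqref{slope}, the slope of $U_{a,b}$ tends to $1/q$, uniformly in $r$ and
$\zeta$. Thus $\Psi(s(b))>(m-1)/b$ for large $N$, and we are in situation (a).
By \eqref{hodo}, the function $\varrho(t)=\varrho(t;a,b)$ satisfies
$$
\varrho''=\frac{(m-1)\,\gamma(-\varrho')^2}{\varrho},\qquad
\varrho(0)=b,\quad\varrho(1)=a .
$$
Since $-\varrho'\to q$ and $\varrho/N\to x$ uniformly, we obtain
$$
N\Big(\frac{a+b}2-\varrho\big(\tfrac12;a,b\big)\Big)\longrightarrow
\frac{m-1}8\,\frac{\gamma(q)^2}{x}.
$$
Now $a+b$ is affine in $\zeta$ and the limit is not convex. So
$\varrho(\frac12;a,b)$ is not concave in $\zeta$ when $N$ is large. Fix such an
$N$. By Lemma \ref{slices}, the data $(K_L,D_L)$ have the required property for
all large $L$.
\end{proof}

\begin{cor}\label{rigid}
Let $n\ge3$, and let $F$ satisfy \eqref{growth} as well as \eqref{H}. Then
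minimizers have convex level sets for all convex data if and only if
$F(s)=cs^p$.
\end{cor}

\begin{proof}
By Theorems A and B, it suffices to show that \eqref{C} forces $g\equiv p-1$. A
bounded convex function on $(0,\infty)$ is non-increasing, so $g$ is
non-decreasing. By \eqref{growth}, the integral
$$
\int_1^s\frac{g(r)-(p-1)}{r}\,dr=\log\frac{F'(s)}{F'(1)s^{p-1}}
$$
is bounded for $s\in(0,\infty)$. Hence $g(0+)=g(\infty)=p-1$, and $g$ is
constant.
\end{proof}

\begin{proof}[Proof of Theorem C]
(i) The inverse of $\omega$ is not concave. So there are $q_1<q_2<q_3$ and
$\theta\in(0,1)$ with
$$
\omega(q_2)=\theta\omega(q_1)+(1-\theta)\omega(q_3),\qquad
q_2<\theta q_1+(1-\theta)q_3 .
$$
Put $b_i=(m-1)\omega(q_i)/\mu$. Consider the radial solution that vanishes at
$r=b_i$ and has slope $1/q_i$ there. Its slope increases inwards. So for small
$\mu$ it reaches the value $1$ at a radius $a_i\ge b_i-q_i>0$. By
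\eqref{slope}, $b_i-a_i\to q_i$ as $\mu\to0$. Since
$\mu\Psi(1/q_i)=(m-1)/b_i$, the function $\beta$ associated with $\mu F$
satisfies $\beta(a_i)=b_i$.

For small $\mu$ we thus have
$$
b_2=\theta b_1+(1-\theta)b_3,\qquad a_2>\theta a_1+(1-\theta)a_3 .
$$
As $\beta$ is strictly increasing,
$$
\beta(\theta a_1+(1-\theta)a_3)<\theta\beta(a_1)+(1-\theta)\beta(a_3).
$$
Let $a(\zeta)$ be affine with $a(-1)=a_1$ and $a(1)=a_3$. Then
$\varrho(0;a,\beta(a))=\beta(a)$ is not concave in $\zeta$. For large $L$ we
have $E_L\subset B_{2L}$. By Lemma \ref{slices} in situation (b), there is an
$L$ such that, for every $R\ge2L$, no minimizer for $(K_L,B_R)$ has a convex
positivity set.

(ii) We show in the Appendix that, for large $k$, the function $F_k$ satisfies
\eqref{growth} and \eqref{H}, and its $\omega$ is not convex. Let
$\tau=e^{2\pi j/k}$ with $j\in\mathbb N$, so that
$F_k(s/\tau)=\tau^{-p}F_k(s)$. For $v(x)=u(x/\tau)$,
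\begin{multline*}
\int F_k(|\nabla v|)+\Per(\Omega_v)\\
=\tau^{n-1}\Big(\tau^{1-p}\int F_k(|\nabla u|)+\Per(\Omega_u)\Big).
\end{multline*}
Apply (i) with $\mu=\tau^{1-p}$ and $j$ large, and dilate the data by $\tau$.
\end{proof}

\section*{Appendix}

Let $F=F_k$. As $k\to\infty$ we have, uniformly in $s>0$,
\begin{align*}
s^{-p}F&=1+O(k^{-5/2}), & s^{1-p}F'&=p+O(k^{-3/2}),\\
s^{2-p}F''&=p(p-1)+O(k^{-1/2}), & s^{3-p}F'''&=-k^{1/2}\cos(k\log s)+O(1).
\end{align*}
Thus \eqref{growth} and \eqref{H} hold for large $k$. Moreover $g\to p-1$ and
$sF'/\Psi\to p/(p-1)$ uniformly.

With $s=1/q$ we have $G'(q)=2q/g(s)+g'(s)/g(s)^2$. Therefore
$$
\frac Yq=\frac{2sF'}{\Psi}-1-\frac2g-\frac{sg'}{g^2},\qquad
sg'=\frac{s^2F'''}{F'}+g-g^2 .
$$
At $s=e^{\pi/k}$ we get $sg'=k^{1/2}/p+O(1)$, while the other terms in $Y/q$
stay bounded. So $Y<0$ there for large $k$, and $\omega''<0$ by \eqref{ode}.

\begin{thebibliography}{ACKS}

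\bibitem[ALL]{ALL} O. Alvarez, J.-M. Lasry, P.-L. Lions,
\textit{Convex viscosity solutions and state constraints},
J. Math. Pures Appl. 76 (1997), 265--288.

\bibitem[An]{An} C. A. Antonini,
\textit{Local and global $C^{1,\beta}$-regularity for uniformly elliptic
quasilinear equations of $p$-Laplace and Orlicz-Laplace type},
arXiv:2601.07140.

\bibitem[ACKS]{ACKS} I. Athanasopoulos, L. A. Caffarelli, C. Kenig, S. Salsa,
\textit{An area-Dirichlet integral minimization problem},
Comm. Pure Appl. Math. 54 (2001), 479--499.

\bibitem[BLS]{BLS} C. Bianchini, M. Longinetti, P. Salani,
\textit{Quasiconcave solutions to elliptic problems in convex rings},
Indiana Univ. Math. J. 58 (2009), 1565--1589.

\bibitem[BS]{BS} C. Bianchini, P. Salani,
\textit{Concavity properties for free boundary elliptic problems},
arXiv:0810.4842.

\bibitem[CS]{CS} A. Colesanti, P. Salani,
\textit{Quasi-concave envelope of a function and convexity of level sets of
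solutions to elliptic equations}, Math. Nachr. 258 (2003), 3--15.

\bibitem[DV]{DV} G. De Philippis, B. Velichkov,
\textit{Existence and regularity of minimizers for some spectral functionals
with perimeter constraint}, Appl. Math. Optim. 69 (2014), 199--231.

\bibitem[KNS]{KNS} D. Kinderlehrer, L. Nirenberg, J. Spruck,
\textit{Regularity in elliptic free boundary problems I},
J. Analyse Math. 34 (1978), 86--119.

\bibitem[Ko]{Ko} N. J. Korevaar,
\textit{Convexity of level sets for solutions to elliptic ring problems},
Comm. Partial Differential Equations 15 (1990), 541--556.

\bibitem[L]{L} J. L. Lewis,
\textit{Capacitary functions in convex rings},
Arch. Rational Mech. Anal. 66 (1977), 201--224.

\bibitem[Li]{Li} G. M. Lieberman,
\textit{The natural generalization of the natural conditions of Ladyzhenskaya
and Ural'tseva for elliptic equations},
Comm. Partial Differential Equations 16 (1991), 311--361.

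\bibitem[Maz]{Maz} F. Mazzone,
\textit{A single phase variational problem involving the area of level
surfaces}, Comm. Partial Differential Equations 28 (2003), 991--1004.

\bibitem[MS]{MS} H. Mikayelyan, H. Shahgholian,
\textit{Convexity of the free boundary for an exterior free boundary problem
involving the perimeter}, Commun. Pure Appl. Anal. 12 (2013), 1431--1443;
arXiv:1010.2960.

\bibitem[MS2]{MS2} H. Mikayelyan, H. Shahgholian,
\textit{Hopf's lemma for a class of singular/degenerate PDE-s},
Ann. Acad. Sci. Fenn. Math. 40 (2015), 475--484.

\bibitem[Mo]{Mo} C. B. Morrey,
\textit{Multiple integrals in the calculus of variations}, Springer, 1966.

\bibitem[T]{T} I. Tamanini,
\textit{Regularity results for almost minimal oriented hypersurfaces in
$\R^n$}, Quaderni del Dipartimento di Matematica dell'Universit\`a di Lecce 1
(1984).

\bibitem[W]{W} X.-J. Wang,
\textit{Counterexample to the convexity of level sets of solutions to the mean
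curvature equation}, J. Eur. Math. Soc. 16 (2014), 1173--1182.

\bibitem[Z1]{Z1} Y. R.-Y. Zhang,
\textit{Strictly stable solutions in uniformly convex planar domains may have
nonconvex superlevel sets}, arXiv:2607.06031.

\bibitem[Z2]{Z2} Y. R.-Y. Zhang,
\textit{A short survey on the convexity of level sets for divergence-form
elliptic equations}, arXiv:2610.39391.

\end{thebibliography}
\end{document}
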